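\documentclass[aps,prd,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\newcommand{\vev}[1]{\left<#1\right>}
\newcommand{\mP}{m_{\rm P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Light sterile neutrinos below the thermal floor and warm dark
matter \\ in a $U(1)$ extension of the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the three light sterile neutrinos of $\psi'$MSSM, an $E_6$
inspired $U(1)$ extension of the minimal supersymmetric standard model,
can contribute far less to the effective number of neutrinos than the
original estimate $\Delta N_\nu\simeq 0.29$, which is now excluded. We
first obtain their energy relaxation rate in closed form, with full
Fermi-Dirac statistics. We then derive from the second law a lower bound
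on $\Delta N_\nu$ which holds for arbitrary momentum spectra. It rules out
$U(1)$ breaking scales below about 300~TeV in a hot universe unless entropy
is produced. The model itself can supply this entropy. One of its
superpotential couplings thermalizes the lightest right handed neutrino,
which can then decouple while relativistic and decay shortly before
nucleosynthesis. With no new field or coupling and the original breaking
scale of 10~TeV, a mass of 50~GeV and a lifetime of 10~ms give
$\Delta N_\nu<0.045$, with an expected value of about $0.006$. This lies
below both the present limit $0.107$ and the value $0.14$ which is the
minimum for three such fermions once in equilibrium with the standard model
plasma. For a breaking scale near $5\times 10^3$~TeV, the same mechanism
yields 10~keV warm dark matter with the observed abundance.
\end{abstract}

\maketitle

\section{Introduction}

Among the $U(1)$ factors contained in the grand unified group $E_6$
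\cite{E6}, there is one under which the right handed neutrinos are neutral
\cite{Ma,E6SSM}. It is known as $U(1)_N$ or $U(1)_{\psi'}$, and it can
survive to low energies without obstructing the seesaw mechanism. Hebbar,
Lazarides, and Shafi \cite{HLS} appended it to the minimal supersymmetric
standard model (MSSM) together with a $U(1)$ R symmetry. Their model,
$\psi'$MSSM, has a stable proton, a dynamical $\mu$ term, and three very
light sterile neutrinos. For a breaking scale $M\simeq 10~{\rm TeV}$, they
estimated that these add $\Delta N_\nu\simeq 0.29$ to the effective number
of neutrinos. They also suggested that the sterile neutrinos can be warm
dark matter for $M\sim 10^3~{\rm TeV}$. A related model with two massless
singlinos gives $\Delta N_\nu\simeq 0.2$ \cite{HallKing}.

Neither value is acceptable today. Primordial abundances, the cosmic
microwave background, and baryon acoustic oscillations together require
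\cite{GH} (see also Ref.~\cite{Yeh})
\beq
\Delta N_\nu<0.107\quad(95\%~{\rm C.L.}).
\label{limit}
\eeq
This is even below $0.14$, the value for three Weyl fermions which decouple
from the standard model (SM) plasma above the electroweak scale.
Calculations of the abundance of light fermions coupled to a $Z'$ boson
have progressed from decoupling estimates \cite{BLL,AH} to Boltzmann
equations with an assumed thermal spectrum and numerically evaluated
collision integrals \cite{LRX,HL}. The factors which account for
Fermi-Dirac statistics in these integrals are known to three or four digits
\cite{Escudero,LRX,EJLS}.

Here we go beyond these results in three ways. First, we evaluate the
energy relaxation rate exactly at tree level, in terms of $\zeta(3)$,
$\zeta(5)$, $\zeta(7)$, and $\zeta(9)$. To our knowledge, no closed form
has been given before. Second, we bound $\Delta N_\nu$ from both sides
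without assuming a thermal spectrum. Third, and most importantly, we
exhibit a region of the parameter space of $\psi'$MSSM in which
$\Delta N_\nu$ is about fifty times smaller than in Ref.~\cite{HLS},
although $M$ is unchanged and all three sterile neutrinos stay light and do
reach equilibrium.

The last result rests on dilution by a decaying particle \cite{ST}, which
is an old idea. Long lived right handed neutrinos have been used to dilute
keV dark matter in Refs.~\cite{ASK,BHL,NSZ,BCM,DDHH}, and Ref.~\cite{HL}
points out that an early matter era can hide light $Z'$ coupled fermions.
In the gauge models of Refs.~\cite{BHL,NSZ,DDHH}, the decaying particle
is produced by the same gauge interaction as the relic. This is impossible
here, since the right handed neutrinos are gauge singlets. Our observation
is that the extra doublets, which $\psi'$MSSM needs for gauge coupling
unification, thermalize them instead. The resulting abundance is
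insensitive to $M$ and to the reheat temperature.

We recall the model in Sec.~\ref{sec:model} and compute the relaxation rate
in Sec.~\ref{sec:rate}. The bounds on $\Delta N_\nu$ without dilution are
derived in Sec.~\ref{sec:sterile}. Sec.~\ref{sec:entropy} treats the
production of entropy and Sec.~\ref{sec:analysis} contains a numerical
example. Dark matter is taken up in Sec.~\ref{sec:dm}, and we conclude in
Sec.~\ref{sec:sum}.

\section{The model}
\label{sec:model}

We keep the fields and symmetries of Ref.~\cite{HLS}. The superpotential
terms which concern us are
\bea
W&\supset&\kappa S(N\bar N-M^2)+\lambda_\mu^iNH_u^iH_d^i
+\lambda_LSL\bar L
\nonumber\\
&&+y_\nu H_u^1l\nu^c+\frac12M_{\nu^c}\nu^c\nu^c
+\lambda_H^\alpha\nu^c\bar LH_d^\alpha
\nonumber\\
&&+\lambda_N^iN_iN_i\frac{\bar N^2}{2\mP},
\label{W}
\eea
where $i=1,2,3$, $\alpha=2,3$, and $\mP=2.435\times10^{18}~{\rm GeV}$. The
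electroweak Higgs doublets are $H_u^1$, $H_d^1$. The doublets
$H_u^\alpha$, $H_d^\alpha$, $L$, $\bar L$ are odd under a $Z_2$ symmetry
and the sterile neutrinos $N_i$ under a $Z_2'$ symmetry. The
$U(1)_{\psi'}$ charges $q_f$ are listed in Table~\ref{tab:charges}.

\begin{table}[b]
\caption{The charges $q_f=2\sqrt{10}\,Q_{\psi'}$.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
Field&$q,u^c,e^c$&$d^c,l$&$\nu^c$&$N,N_i$&$\bar N$&$H_u^i$&$H_d^i,L$&$\bar L$\\
\colrule
$q_f$&$1$&$2$&$0$&$5$&$-5$&$-2$&$-3$&$3$
\end{tabular}
\end{ruledtabular}
\label{tab:charges}
\end{table}

The vacuum has $\vev{N}=\vev{\bar N}\simeq M$, so that
$m_{Z'}^2=5g_{\psi'}^2M^2/2$ and the sterile neutrinos have masses
$m_i=\lambda_N^iM^2/\mP$. Integrating out the $Z'$ gives
$-(\sum_fq_fj_f)^2/200M^2$, where $j_f$ is the number current of the field
$f$. The coupling of the $N_i$ to a left handed SM Weyl fermion is
therefore
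\beq
\mathcal{L}=-G_f\,(N_i^\dagger\bar\sigma^\mu N_i)
(f^\dagger\bar\sigma_\mu f),\quad G_f=\frac{\tilde q_f}{20M^2},
\label{Leff}
\eeq
with $\tilde q_f=q_f$ above the electroweak scale.

Below this scale, $Z$-$Z'$ mixing enters at the same order
\cite{BLL,HallKing}. The light Higgs doublet has charge
$q_H=3\cos^2\beta-2\sin^2\beta$, and the $Z$ field equation sets its
current equal to twice the weak neutral current of the fermions. Hence
\beq
\tilde q_f=q_f+2q_H(T_3-Q\sin^2\theta_W).
\eeq
We will need $C=\sum_f\tilde q_f^2$, summed over the relativistic fermions.
For large $\tan\beta$, a charged lepton contributes $13.2$, a down-type
quark $37.7$, an up-type quark $0.9$, and a neutrino nothing. So
$C\simeq103$ for a plasma of $e$, $\mu$, $u$, $d$, $s$. In the symmetric
phase $C=90$, and we omit the small contribution of the Higgs doublet.

\section{Energy Transfer Rate}
\label{sec:rate}

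Consider one sterile flavor at temperature $T_N$ and one massless fermion
$f$ at a nearby temperature $T$. We treat all four particles as incoming,
with signed energies $e_1,e_2$ (sterile) and $e_3,e_4$ (plasma) which sum
to zero. The six choices of signs describe annihilation, pair creation, and
four elastic reactions. In each case Eq.~(\ref{Leff}) gives
$|\mathcal{M}|^2=4G_f^2(\omega^2-k^2)^2$, where $(\omega,{\bf k})=p_1+p_3$.
We define
\bea
&&s=e_1+e_2,\quad r=e_1+e_4,\quad\omega=e_1+e_3,
\nonumber\\
&&b_1=e_1-e_3=s+r,\quad b_2=e_2-e_4=s-r.
\eea

The angular integrations are standard \cite{DHS}. At fixed ${\bf k}$, each
of the pairs $(1,3)$ and $(2,4)$ contributes $\pi/2k$. The Lorentz invariant
phase space measure then becomes
$d^4e\,\delta(\sum e_i)\,dk/256\pi^5$, where $k$ lies between $|\omega|$
and $|b_1|$ and also between $|\omega|$ and $|b_2|$.

The occupation or Pauli blocking factor of a leg at unit temperature is
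$w(e)\exp(-e/2)$, where
\beq
w(e)=\frac{1}{2\cosh(e/2)}.
\eeq
The four exponentials combine to $\exp[-s(T_N^{-1}-T^{-1})/2]$ and the
sterile neutrinos gain the energy $-s$. Everything else is even under
$e_i\to-e_i$. To first order in $T-T_N$, the energy gained per unit volume
and time is thus
\beq
Q_f=\frac{G_f^2J}{128\pi^5}\,T^8(T-T_N),
\label{Q}
\eeq
where, with energies in units of $T$,
\beq
J=\int d^4e\,\delta\Big(\sum_ie_i\Big)\,s^2K\prod_iw(e_i)
\label{Jdef}
\eeq
and $K=\int dk\,(\omega^2-k^2)^2$ over the allowed range.

It is essential to keep the six reactions together, since the $e_i$ then
run over the whole real axis. Let
$P(k)=\omega^4k-2\omega^2k^3/3+k^5/5$ and write
$[x,y]=P(\max\{|x|,|y|\})$. Inspection of the possible orderings of
$|\omega|$, $|b_1|$, $|b_2|$ shows that
\beq
K=[\omega,b_1]+[\omega,b_2]-[b_1,b_2]-P(|\omega|).
\eeq
This vanishes, as it must, if three energies have the same sign. Since $P$
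is odd,
$2[x,y]=\sum_\pm{\rm sgn}(x\pm y)\{P(x)\pm P(y)\}$, which gives
\bea
K&=&\frac{8}{15}\sum_i|e_i|^3(e_i^2+5e_ie_{i'}+10e_{i'}^2)
-\frac{8}{15}|\omega|^5
\nonumber\\
&&-|s|F(s,r)-|r|F(r,s).
\label{K}
\eea
Here the prime interchanges $1\leftrightarrow3$, $2\leftrightarrow4$, and
\beq
F(s,r)=(\omega^2-r^2)^2+s^2\Big(2r^2-\frac23\omega^2\Big)+\frac{s^4}{5}.
\eeq
Each term in Eq.~(\ref{K}) is a polynomial times the modulus of a single
energy. Also, $K$ is symmetric under $s\leftrightarrow r$, so we may
replace $s^2$ in Eq.~(\ref{Jdef}) by $(s^2+r^2)/2=(b_1^2+b_2^2)/4$.

We use two convolution formulas of the kind familiar from Fermi liquid
theory. The first is
\beq
\int de\,w(e)w(s-e)\,{\rm e}^{iy(2e-s)}
=\frac{\pi\sin ys}{\sinh(s/2)\sinh2\pi y}.
\eeq
It shows that a pair with total energy $s$ has the weight
$m(s)=s/[2\sinh(s/2)]$, and that the difference of its two energies has the
second and fourth moments
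\beq
X_2=\frac{s^2+c}{3},\quad X_4=\frac{(s^2+c)(3s^2+7c)}{15},
\label{moments}
\eeq
with $c=4\pi^2$. The second formula follows from
\beq
m(\omega)w(\omega-e)=\omega\,w(e)\,[n_B(\omega)+n_F(\omega-e)],
\eeq
where $n_{B,F}$ are the Bose and Fermi functions. The square bracket has
the principal value Laplace transform
$\pi({\rm e}^{ye}-\cos\pi y)/\sin\pi y$. Expanding it in $y$, we find
\beq
\int d\omega\,\omega^n\,m(\omega)w(\omega-e)=w(e)(e^2+\pi^2)\,u_n,
\label{triple}
\eeq
where
\bea
&&u_0=\frac12,\quad u_1=\frac e3,\quad u_2=\frac{e^2+\pi^2}{4},\quad
u_3=\frac{e(3e^2+7\pi^2)}{15},
\nonumber\\
&&u_4=\frac{(e^2+\pi^2)(e^2+3\pi^2)}{6}.
\eea

The four terms in the sum in Eq.~(\ref{K}) contribute equally. Put $e_1=e$
and $e_3=\omega-e$, and average over $b_2$ with Eq.~(\ref{moments}). The
polynomial which multiplies $8|e|^3/15$ is then
\beq
\frac13(6e^2-15e\omega+10\omega^2)(3e^2+\pi^2-3e\omega+\omega^2).
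\eeq
By Eq.~(\ref{triple}), these four terms give
\bea
J_1&=&\frac{16}{135}\int_0^\infty de\,w^2(e)\,e^3(e^2+\pi^2)
\nonumber\\
&&\times(11e^4+77\pi^2e^2+90\pi^4).
\eea

In the $|\omega|^5$ term, $(b_1^2+b_2^2)/4$ averages to $(\omega^2+c)/6$.
The last two terms of Eq.~(\ref{K}) are equal. At fixed $s$, we have
$\omega,r=(\delta_1\pm\delta_2)/2$, where $\delta_1=e_1-e_2$ and
$\delta_2=e_3-e_4$ are independent with the moments in
Eq.~(\ref{moments}). The average of $(s^2+r^2)F(s,r)$ is
\bea
&&\frac{X_2X_4}{2}+\frac{s^2}{6}(X_4+11X_2^2)+\frac{23}{30}s^4X_2
+\frac{s^6}{5}
\nonumber\\
&&=\frac{196s^6+248cs^4+127c^2s^2+21c^3}{270}.
\eea
Together these three terms give
\bea
J_2&=&-\frac{1}{135}\int_0^\infty\frac{s^3\,ds}{4\sinh^2(s/2)}
\nonumber\\
&&\times(220s^6+272cs^4+127c^2s^2+21c^3).
\eea

Finally, the integral of $x^n$ from $0$ to $\infty$ is
$n!\,(1-2^{1-n})\zeta(n)$ with the weight $w^2(x)$ and $n!\,\zeta(n)$ with
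the weight $1/[4\sinh^2(x/2)]$. Adding $J_1$ and $J_2$, we obtain
\bea
J&=&-120120\,\zeta(9)+\frac{33376}{3}\pi^2\zeta(7)
+\frac{3784}{9}\pi^4\zeta(5)
\nonumber\\
&&-\frac{176}{15}\pi^6\zeta(3)\simeq19266.1.
\label{J}
\eea
There is an independent check. The numerical Fermi-Dirac factors in
Table~II of Ref.~\cite{LRX} correspond to
\beq
J/512=36\times0.8841+0.8518+6\times0.8249=37.629,
\eeq
and Eq.~(\ref{J}) gives $37.629$ as well. Note that Eq.~(\ref{J}) applies
to any current-current interaction of massless fermions, including the one
relevant for the decoupling of ordinary neutrinos.

Dividing Eq.~(\ref{Q}) by the heat capacity $7\pi^2T^3/30$ of one sterile
flavor, we find the relaxation rate
\beq
\Gamma=\frac{15J}{448\pi^7}\,T^5\sum_fG_f^2
=5.34\times10^{-4}\,\frac{C\,T^5}{M^4}.
\label{Gamma}
\eeq

\section{Sterile Neutrinos}
\label{sec:sterile}

The rate $\Gamma$ equals the Hubble parameter
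$H=\pi\sqrt{g/90}\,T^2/\mP$ at the temperature
\beq
T_{\rm D}=\left(\frac{620\sqrt g\,M^4}{C\,\mP}\right)^{1/3}.
\label{TD}
\eeq
This is $0.59~{\rm GeV}$ for $M=10~{\rm TeV}$ ($g\simeq70$, $C\simeq103$)
and $310~{\rm GeV}$ for $M=10^3~{\rm TeV}$ ($g=112$, $C=90$). In this
section there is no other source of heat. We write the resulting sterile
neutrino abundance as
\beq
\Delta N_\nu^0=3\,(10.75/g_{\rm D})^{4/3},
\label{gD}
\eeq
which defines $g_{\rm D}$. For sudden decoupling, $g_{\rm D}$ would be the
number $g_s$ of entropy degrees of freedom of the plasma at $T_{\rm D}$.

We first show that, if the sterile neutrinos are in equilibrium at some
temperature $T_*$, then
\beq
g_{\rm D}\leq g_s(T_*).
\label{floor}
\eeq
We assume only that they form a massless ideal gas, that the plasma stays
in internal equilibrium with $g_s$ not increasing in time, and that the
total entropy does not decrease. The collision term and the sterile
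spectrum are arbitrary, and the back reaction on the plasma is included.

Let $a$ be the scale factor, $E=a^4\rho_N$ the comoving energy of the
sterile neutrinos, and $\cS=(2\pi^2/45)g_s(aT)^3$ the comoving entropy of
the plasma. Heat balance requires $d\cS=-dE/aT$. In terms of
$V=\cS^{4/3}$, this reads
\beq
dV=-h\,dE,\quad h=\frac43\left(\frac{2\pi^2g_s}{45}\right)^{1/3},\quad
dh\leq0.
\label{dV}
\eeq
Suppose that $E$ falls to a value $E_1<E_*$, and let $t_1$ be the first
time at which it does so. Integration by parts gives
\bea
V(t_1)-V_*&=&h_*(E_*-E_1)+\int(E-E_1)\,dh
\nonumber\\
&\leq&h_*(E_*-E_1).
\eea
Since $V^{3/4}$ is concave, the plasma has gained less entropy than
$(E_*-E_1)/(aT)_*$. On the other hand, the entropy of the sterile
neutrinos is at most that of a Fermi-Dirac distribution with the same
energy. The latter is proportional to $E^{3/4}$ and has the slope
$1/(aT)_*$ at $E_*$. So they have lost more entropy than
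$(E_*-E_1)/(aT)_*$, in conflict with the second law. Hence $E\geq E_*$ at
all later times, and Eq.~(\ref{dV}) then yields
\beq
V-V_*=-h(E-E_*)+\int(E-E_*)\,dh\leq0.
\eeq
The ratio $E/V$, which determines $\Delta N_\nu^0$, can therefore never
drop below its value at $T_*$. This proves Eq.~(\ref{floor}).

The limit in Eq.~(\ref{limit}) needs $g_{\rm D}>131$. For
$M\lesssim300~{\rm TeV}$, however, Eq.~(\ref{TD}) gives $\Gamma/H>10$ at
$T_*=150~{\rm GeV}$, where $g_s$ is close to the SM value $106.75$ if the
new particles are heavier than a TeV. This whole range of $M$ is thus
excluded if the universe was ever that hot, as leptogenesis requires, and
no entropy was released later. Gradual decoupling or spectral distortions
cannot help.

We also need a bound in the other direction. Write the sterile
distribution as $f_0+f_0(1-f_0)\chi$, where $f_0=n_F(z)$ and $z=p/T$. To
first order in $\chi$, the momentum dependent Boltzmann equation is
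\beq
\dot\chi=-\Gamma\hat L\chi-z\,\frac{d\ln aT}{dt}.
\eeq
The collision operator $\hat L$, which includes the scattering of sterile
neutrinos among themselves, is self-adjoint and non-negative for the scalar
product with weight $z^2f_0(1-f_0)$. It is time independent for constant
$C$, and $(z,\hat Lz)=(z,z)$ by the definition of $\Gamma$. We now neglect
the back reaction, so that $d\ln aT=-d\ln g_s/3$. The relative shift of the
sterile energy density is $4(z,\chi)/(z,z)$, and integration gives
\beq
\ln\frac{g_{\rm D}}{10.75}=\int R(u)\,d\ln g_s,\quad
R(u)=\frac{(z,{\rm e}^{-u\hat L}z)}{(z,z)},
\eeq
where $u=\int_t^\infty\Gamma dt\simeq(T/T_{\rm D})^3/3$. By Jensen's
inequality $R(u)\geq{\rm e}^{-u}$, which is the value obtained with a
thermal spectrum. To this order, the usual thermal ansatz thus gives an
upper bound on $\Delta N_\nu^0$:
\beq
\ln g_{\rm D}\geq\int_0^\infty du\,{\rm e}^{-u}\ln g_s(T(u)).
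\label{ceiling}
\eeq

Let us apply this to $M=10~{\rm TeV}$. The lattice equation of state
\cite{lattice} has $g_s\simeq17.2$, $50.7$, and $72.2$ at $T=0.1$, $0.316$,
and $1~{\rm GeV}$. Interpolating $\ln g_s$ linearly in $\ln T$, we find
$g_{\rm D}\simeq64$ and $\Delta N_\nu^0\simeq0.28$, which confirms the
estimate of Ref.~\cite{HLS}. For a conservative value, we replace $g_s$ in
each interval by its minimum and also double $u$, to allow for QCD
corrections and for the variation of $g$ and $C$. The four intervals then
have the weights $0.003$, $0.094$, $0.864$, and $0.039$. This gives
$g_{\rm D}>46$ and
\beq
\Delta N_\nu^0<0.45.
\label{N0}
\eeq

\section{Entropy Production}
\label{sec:entropy}

Two heavy right handed neutrinos suffice for the observed neutrino
oscillations. We take the remaining one, $\nu_1^c$, to have a mass $M_1$
well below those of the $Z_2$ odd doublets, and a very small coupling $y_1$
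to $H_u^1l$. Both choices are technically natural. For $y_1=0$, the
renormalizable couplings of the light fields conserve a parity under which
$\nu_1^c$, $L$, and $\bar L$ are odd. For $M_1=0$ too, this parity extends
to a $U(1)$ symmetry. The couplings of the heavy $\nu^c$'s violate these
symmetries only through operators suppressed by their masses.

The coupling $\lambda_H\nu_1^c\bar LH_d^\alpha$ in Eq.~(\ref{W}) respects
both symmetries and need not be tiny. Because of $Z_2$ and kinematics, it
cannot make the $\nu_1^c$ fermion decay. It does, however, allow the scalar
doublet $\phi$ in $H_d^\alpha$ to decay into $\nu_1^c$ and an $L$ fermion
with the width
\beq
\Gamma_\phi=\frac{\lambda_H^2m_\phi}{16\pi}
\left(1-\frac{m_L^2}{m_\phi^2}\right)^2.
\eeq
The doublets are kept in equilibrium by their gauge interactions. With
$x=m_\phi/T$, these decays produce $2m_\phi^2TK_1(x)\Gamma_\phi/\pi^2$
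particles per unit volume and time. Dividing by $H$ and by the equilibrium
density $3\zeta(3)T^3/2\pi^2$ of $\nu_1^c$, we get
\beq
\mathcal{R}=\frac{4x^2K_1(x)}{3\zeta(3)}\,\frac{\Gamma_\phi}{H}.
\label{R}
\eeq

If $\mathcal{R}\gg1$ at $x\sim5$, the $\nu_1^c$'s thermalize. The reaction
then shuts off exponentially at a temperature set by $m_\phi$ rather than
by $M_1$. They decouple while still relativistic, with the number to
entropy ratio
\beq
Y_1=\frac{135\,\zeta(3)}{4\pi^4g_1}=\frac{0.416}{g_1},
\label{Y}
\eeq
where $g_1$ is the value of $g_s$ at decoupling. The entire field content
of the model gives $g_s=378.75$. Consequently,
\beq
Y_1>10^{-3},
\label{Ymin}
\eeq
whatever the details of the spectrum. We take the scalar partner of
$\nu_1^c$ heavier than the sum of the $L$ and $H^\alpha$ fermion masses, so
that it decays promptly through the same coupling.

The $\nu_1^c$ fermions later become nonrelativistic and decay through $y_1$
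with a lifetime $\tau$. Their comoving energy is
$M_1Y_1\cS_{\rm i}\,{\rm e}^{-t/\tau}$, with $\cS_{\rm i}$ the initial
entropy. As in Eq.~(\ref{dV}), the plasma is heated according to \cite{ST}
\beq
dV=h\,a\,M_1Y_1\cS_{\rm i}\,{\rm e}^{-t/\tau}\,\frac{dt}{\tau}.
\label{heat}
\eeq
To bound the result without solving for the expansion, we keep only the
energy of $\nu_1^c$ in the Friedmann equation. This can only lower $H$, and
integration gives
\beq
a^3\geq\frac{3M_1Y_1\cS_{\rm i}\tau^2}{\mP^2}
\left(1-{\rm e}^{-t/2\tau}\right)^2.
\eeq
We insert this in Eq.~(\ref{heat}) and use $g_s\geq10.75$ together with
$\int_0^\infty dy\,{\rm e}^{-y}(1-{\rm e}^{-y/2})^{2/3}=9/20$. The dilution
factor $\cD=\cS_{\rm f}/\cS_{\rm i}$ then satisfies
\beq
\cD^{4/3}\geq1+1.45\left(\frac{M_1Y_1}{T_\tau}\right)^{4/3},
\label{D}
\eeq
where
\beq
T_\tau=\sqrt{\mP/\tau}=12.7~{\rm MeV}\,(10~{\rm ms}/\tau)^{1/2}.
\eeq
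The bound is nearly saturated. For $\cD\gg1$, the numerical solution of
Ref.~\cite{ST} amounts to replacing $1.45$ by $1.69$.

If the heat is released well below $T_{\rm D}$, the sterile neutrinos do
not share it. Their contribution to the effective number of neutrinos is
then $\Delta N_\nu=\Delta N_\nu^0/\cD^{4/3}$, and we arrive at our main
result:
\beq
\Delta N_\nu\leq\frac{\Delta N_\nu^0}{1+1.45\,(M_1Y_1/T_\tau)^{4/3}}.
\label{main}
\eeq
Note that the energy density of $\nu_1^c$ raises $H$ during sterile
neutrino decoupling. This reduces $u$, so that Eq.~(\ref{N0}) remains
valid.

\section{Numerical Analysis}
\label{sec:analysis}

We adopt the example of Ref.~\cite{HLS}, which has $M=10~{\rm TeV}$,
$\tan\beta=20$, a gravitino mass of $4~{\rm TeV}$, and $L$ and $H^\alpha$
fermions at $3~{\rm TeV}$. Soft masses of the order of the gravitino mass
give $m_\phi\simeq5~{\rm TeV}$, and we put the $\nu_1^c$ scalar at
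$7~{\rm TeV}$. The masses of the $Z'$, the diquarks, the diphoton
resonances, and the Higgs boson do not depend on $M_1$ or $y_1$.

At $T=1~{\rm TeV}$, Eq.~(\ref{R}) gives
$\mathcal{R}>10^{12}\lambda_H^2$. Any coupling in the range
$10^{-5}\lesssim\lambda_H\lesssim10^{-2}$ therefore thermalizes $\nu_1^c$,
provided that the reheat temperature exceeds a TeV or so. Over this range,
$\mathcal{R}$ drops to unity between $T\simeq350$ and $160~{\rm GeV}$. Only
the SM and the lightest sparticles are abundant then, and we take
$g_1\simeq130$ as representative.

We choose $\tau=10~{\rm ms}$. The reheat temperature after the decay,
defined by $3H=1/\tau$, is then $7~{\rm MeV}$. This exceeds the lower
bounds of $4$ to $6~{\rm MeV}$ from neutrino thermalization and from
hadronic effects on nucleosynthesis \cite{Hasegawa,Barbieri}. The lifetime
also obeys the limit $\tau<0.02~{\rm s}$ on heavy neutral leptons
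\cite{Boyarsky}.

\begin{table}[t]
\caption{Results for $M=10~{\rm TeV}$ and $\tau=10~{\rm ms}$. The upper
bound uses Eqs.~(\ref{N0}), (\ref{Ymin}), and (\ref{main}). The expected
values use $\Delta N_\nu^0=0.28$, $g_1=130$, and the coefficient $1.69$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$M_1$ (GeV)&Bound on $\Delta N_\nu$&Expected $\Delta N_\nu$&Expected $\cD$\\
\colrule
25&0.098&0.013&10\\
50&0.045&0.006&19\\
100&0.019&0.002&38
\end{tabular}
\end{ruledtabular}
\label{tab:results}
\end{table}

The results are shown in Table~\ref{tab:results}. Even with all the
conservative inputs, the limit in Eq.~(\ref{limit}) is met for
\beq
M_1>23~{\rm GeV}\,(10~{\rm ms}/\tau)^{1/2}.
\eeq
The sterile neutrinos keep their masses $m_i=0.04\lambda_N^i~{\rm eV}$.

We must check that they are not replenished. In all three cases of
Table~\ref{tab:results}, the entropy grows by less than $1\%$ before
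$T=0.1~{\rm GeV}$. Most of it is produced below $30~{\rm MeV}$, where
$\Gamma/H<10^{-4}$. Moreover, $Z_2'$ forbids decays of $\nu_1^c$ into a
single $N_i$. Decays into a pair require $Z'$ exchange and have a branching
ratio of order $(G_f/G_F)^2<10^{-7}$, with $G_F$ the Fermi constant.

Below the $W$ mass, the sum over three-body channels gives
$1/\tau\simeq12\,G_F^2\theta^2M_1^5/96\pi^3$ \cite{HNL}, where
$\theta=y_1\vev{H_u^1}/M_1$. For $M_1=50~{\rm GeV}$, our lifetime
corresponds to $y_1\simeq2\times10^{-10}$. The seesaw contribution of
$\nu_1^c$ is then only $\theta^2M_1\simeq2\times10^{-8}~{\rm eV}$, and
Planck suppressed operators add about $10^{-5}~{\rm eV}$. So the lightest
active neutrino is practically massless, and a measurement of a sizable
mass for it would rule out this scenario.

The smallness of $\theta^2M_1$ also means that $\nu_1^c$ does not wash out
a lepton asymmetry generated by the two heavy right handed neutrinos. This
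asymmetry must, however, be larger by the factor $\cD$, and the abundance
of the lightest sparticle is reduced by the same factor. We do not
recompute either of them here.

Nor do we compute the abundance of the $Z_2$ odd doublets. If stable, they
face severe direct detection limits, with or without dilution. They decay
if $Z_2$ is slightly broken, as is customary in such models \cite{E6SSM},
for example by $H_d^\alpha qd^c$ and $\nu_1^c\bar LH_d^1$. These couplings
respect the parity of Sec.~\ref{sec:entropy} and leave $\tau$ unchanged.

\section{Dark Matter}
\label{sec:dm}

For $M\gtrsim10^3~{\rm TeV}$, the sterile neutrino masses reach the keV
range. Each flavor which was once in equilibrium has the yield
$0.416/g_{\rm D}$, while the observed $\Omega h^2=0.12$ corresponds to a
mass density per unit entropy of $0.437~{\rm eV}$. Hence
\beq
\Omega_Nh^2=0.12\,\frac{\sum_im_i}{1.05\,g_{\rm D}\cD~{\rm eV}}.
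\eeq
For $\cD=1$ and $g_{\rm D}<400$, this requires $\sum_im_i<0.42~{\rm keV}$.
The Lyman-$\alpha$ forest, on the other hand, demands that a thermal relic
which makes up the dark matter be heavier than $5.7~{\rm keV}$
\cite{Irsic}. The warm dark matter proposal of Ref.~\cite{HLS} thus fails
for undiluted thermal relics, as is generic in gauge extensions of the SM
\cite{BHL}.

The decay of $\nu_1^c$ cures this too. Using Eq.~(\ref{Y}) and
$\cD\simeq1.69^{3/4}M_1Y_1/T_\tau$, we obtain
\beq
\Omega_Nh^2\simeq0.12\,\frac{g_1}{g_{\rm D}}\,
\frac{\sum_im_i}{30~{\rm keV}}\,\frac{590~{\rm GeV}}{M_1}
\left(\frac{10~{\rm ms}}{\tau}\right)^{1/2}.
\label{Omega}
\eeq
The spectrum of the heavy particles enters only through the ratio
$g_1/g_{\rm D}$, which is close to unity.

Three flavors of common mass $m$ have the same density and velocities as a
single thermal relic of mass $3^{1/4}m$. This follows by equating the total
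$mT_N^3$ and the ratio $T_N/m$ in the two cases. The Lyman-$\alpha$ bound
then becomes $m>4.3~{\rm keV}$, or
\beq
M>3.2\times10^3\,\lambda_N^{-1/2}~{\rm TeV}.
\eeq

As an example, take $M=5\times10^3~{\rm TeV}$ and $\lambda_N^i=1$, so that
$m\simeq10.3~{\rm keV}$ and $T_{\rm D}\simeq2.7~{\rm TeV}$. We place the
scalar superpartners and the $Z_2$ odd doublets near $100~{\rm TeV}$, and
the lightest sparticle above $M_1$. The sterile sneutrinos have then
disappeared before $T_{\rm D}$. For $\lambda_H\sim10^{-3}$, the $\nu_1^c$
thermalizes and decouples at several TeV.

With $\tau=10~{\rm ms}$, Eq.~(\ref{Omega}) gives $M_1\simeq600~{\rm GeV}$
and $\cD\simeq275$. The two-body width $y_1^2M_1/8\pi$ fixes
$y_1\simeq2\times10^{-12}$. The equivalent thermal relic mass is
$13.5~{\rm keV}$ and $\Delta N_\nu<10^{-4}$. Since $Z_2'$ forbids mixing
with the active neutrinos, this dark matter emits no X-ray line.

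\section{Summary}
\label{sec:sum}

We have reexamined the cosmology of the light sterile neutrinos of
$\psi'$MSSM. Their tree-level energy relaxation rate is given in closed
form by Eqs.~(\ref{J}) and (\ref{Gamma}). The second law alone implies the
bound in Eq.~(\ref{floor}), which, with present data, excludes breaking
scales below about $300~{\rm TeV}$ in a hot universe without entropy
production. The opposite bound, Eq.~(\ref{ceiling}), holds to first order
in the departure from equilibrium.

The required entropy can come from the lightest right handed neutrino,
which is thermalized by the doublets already present for gauge coupling
unification. At the original breaking scale of $10~{\rm TeV}$, this lowers
$\Delta N_\nu$ from $0.29$ to about $0.006$ in our example, and to less
than $0.045$ with conservative inputs. The price is one right handed
neutrino near the weak scale with a very small, but technically natural,
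Yukawa coupling. It implies an almost massless active neutrino. For
breaking scales of several thousand TeV, the same mechanism turns the
sterile neutrinos into warm dark matter which has the observed abundance
and satisfies the Lyman-$\alpha$ bound.

\end{document}
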